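\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Reversing symmetry groups over an arbitrary field]
{Symmetry and reversing symmetry groups of planar\\[1mm]
polynomial automorphisms over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every field $K$, we determine exactly which groups occur as the
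symmetry group or the reversing symmetry group of a polynomial
automorphism of the plane over $K$ that is not conjugate to an affine or
elementary map. We also obtain optimal bounds on these groups in terms of
the degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ belong to a group $\cG$ of transformations. An element $g\in\cG$ is
a \emph{symmetry} of $f$ if $gfg^{-1}=f$, and a \emph{reversor} of $f$ if
$gfg^{-1}=f^{-1}$. The symmetries form the \emph{symmetry group} $\cS(f)$.
Together with the reversors, they form the \emph{reversing symmetry group}
$\cR(f)$, which contains $\cS(f)$ with index at most $2$. One calls $f$
\emph{reversible} when a reversor exists.

In this paper, $\cG$ is the group of polynomial automorphisms of the plane
over a field $K$, and $f$ is a \emph{CR element}, which means that it is
conjugate neither to an affine nor to an elementary map. Such elements are
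also called loxodromic, or of H\'enon type. Baake and Roberts
\cite[Thm.~2, Cors.~1 and 3]{BR} determined $\cS(f)$ and $\cR(f)$ when $K$
has characteristic $0$ and contains no roots of unity other than $\pm1$.
In that case, $\cS(f)$ is $C_\infty$ or $C_2\times C_\infty$, and there are
four possibilities for $\cR(f)$ if $f$ is reversible. They also proved that
reversors have finite order when $K$ is finite or of characteristic $0$,
and they asked whether $\cS(f)$ is always Abelian for $K=\CC$.

For other fields, a good deal is known about the shape of these groups.
Wright \cite{Wright} described the Abelian subgroups of $\cG$. Over $\CC$,
Lamy \cite{Lamy} showed that $\cS(f)$ is a semi-direct product of a finite
cyclic group with $C_\infty$, and G\'omez and Meiss \cite{GM} gave normal
forms for symmetric and for reversible elements. A diagonal map may commute
with the square of a complex H\'enon map but not with the map itself, so
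$\cS(f)$ need not be Abelian; see \cite{Bera}, and \cite{BV} for a bound on
a related group of affine maps. By a theorem of Blanc and Cantat \cite{BC},
see also \cite{Zhao}, $\langle f\rangle$ has finite index even in the
birational centraliser of $f$. In positive characteristic, H\'enon maps
given by additive polynomials normalise the translations, which makes them
exceptional in several problems \cite{SB,CGL}. Finally, \cite{BR2} derives
$\cR(f)$ abstractly from some simple types of $\cS(f)$. None of these works
gives the list of groups that occur.

Our goal is to give this list for every field, with a proof that each
entry is realised. The main results are the following, where $p\ge0$ is the
characteristic of $K$ and $d$ is the dynamical degree of $f$.
\begin{itemize}
\item The symmetry groups are precisely the groups
$\cF\rtimes_\theta C_\infty$, where $\cF$ is a \emph{core} (a finite group
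of translations, extended by a diagonal matrix whose entries have the same
finite order) and $\theta$ is an automorphism of an explicit kind, called a
\emph{link} [Theorem~\ref{thm:sym}, Section~\ref{sec:sym}].
\item The reversing symmetry groups of reversible elements are precisely
the amalgams, along a link, of two explicit index $2$ extensions of cores
[Theorem~\ref{thm:rev}, Section~\ref{sec:rev}]. For $p=0$, we turn this
into a list of presentations [Corollary~\ref{cor:zero}]. For $p>0$, the
class is much larger. For instance, over an algebraically closed field it
contains every infinite virtually cyclic group whose largest finite normal
subgroup is an elementary Abelian $p$-group [Corollary~\ref{cor:closed}].
\item There are at most $d-1$ symmetries of finite order if $p=0$, and at
most $d(d-1)$ if $p>0$. The same numbers bound the index of
$\langle f\rangle$ in $\cS(f)$, except that they must be doubled when $d$
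is a square. These bounds are attained [Theorem~\ref{thm:bounds}].
\item The orders of reversors are exactly the numbers $2n$, where $n$ is
the order of a root of unity in $K$, together with $2p$ if $p>0$
[Corollary~\ref{cor:orders}].
\end{itemize}

Section~\ref{sec:setting} recalls the action of $\cG$ on its tree, which we
use in the manner of \cite{Wright,Lamy}. Section~\ref{sec:cores} introduces
cores and links and contains the construction behind all our existence
statements. Sections~\ref{sec:sym} and \ref{sec:rev} treat symmetries and
reversors, respectively. Two lemmas on polynomials in one variable are
proved in the Appendix.

\section{Background and mathematical setting}\label{sec:setting}

Throughout, $K$ is an arbitrary field, $p\ge0$ is its characteristic and
$\cG={\rm GA}_2(K)$. We write $g=(P,Q)$ for the automorphism
$(x,y)\mapsto(P(x,y),Q(x,y))$, and two automorphisms are equal only if
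their polynomials are. We put $\tau=(y,x)$. Matrices are identified with
linear maps, and vectors with translations. A \emph{monomial matrix} is an
invertible matrix that is diagonal or anti-diagonal. The cyclic group of
order $n$ is $C_n$, and $D_n$ is the dihedral group of order $2n$.

Let $\cA$ be the group of affine maps, $\cE$ the group of elementary maps
$(ax+P(y),by+c)$, and $\cB=\cA\cap\cE$. The theorem of Jung and van der
Kulk \cite{Jung,Kulk}, combined with \cite[Ch.~I]{Serre}, gives the
following.

\begin{fact}\label{fact:tree}
One has $\cG=\cA\ast_{\cB}\cE$. The graph $\cT$ with vertex set
$\cG/\cA\,\dot\cup\,\cG/\cE$ and edge set $\cG/\cB$ is a tree. An element
is a CR element if and only if it acts as a non-trivial translation on some
line of $\cT$. This line, the \emph{axis}, is then the only invariant one.
\qed
\end{fact}

Let $\cG$ act on $K[x,y]$ by $u\mapsto u\circ g^{-1}$, and write
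$[u]=K+Ku$. Then $\cE$ is the stabiliser of $[y]$, and $\cA$ that of
$[x]+[y]$. So the vertices of $\cT$ are the spaces $[u]$ and $[u]+[v]$ with
$(u,v)\in\cG$, and the edges are the inclusions between them.

A \emph{chain} is a sequence $X=(x_i)_{i\in\ZZ}$ of polynomials such that
$z_i:=(x_i,x_{i+1})\in\cG$ and
\begin{equation}\label{eq:chain}
 x_{i+1}=\delta_i\,x_{i-1}+P_i(x_i),\qquad
 \delta_i\in K^*,\quad d_i:=\deg P_i\ge2,
\end{equation}
for all $i$. Thus $z_i=h_iz_{i-1}$, with the H\'enon map
$h_i=(y,\delta_ix+P_i(y))$. To work \emph{in the chart} $z_i$ means to
replace each $g\in\cG$ by $z_igz_i^{-1}$.

The vertices $[x_i]$ and $[x_i]+[x_{i+1}]$ of a chain form a line in $\cT$,
and every line arises in this way. Indeed, $K[x_{i-1},x_i]=K[x_i,x_{i+1}]$
forces a relation as in \eqref{eq:chain}, and $d_i\ge2$ says that the path
does not backtrack at $[x_i]$. The degrees $d_i$ do not change if we
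reverse the numbering or replace $x_i$ by $ax_i+b$ with $a\neq0$.

Let $\cG_X$ be the stabiliser of the line. Each $g\in\cG_X$ defines an
isometry $\sigma_g$ of $\ZZ$ by $[x_{\sigma_g(i)}\circ g]=[x_i]$. The map
$\sigma$ is a homomorphism, and $d_{\sigma_g(i)}=d_i$.

Suppose that $g\in\cG$ fixes $[x_j]$ for $j=i-1,i,i+1$, say
$x_j\circ g=a_jx_j+b_j$. Composing \eqref{eq:chain} with $g$ and comparing
coefficients, as is done over $\CC$ in \cite{GM}, gives
\begin{equation}\label{eq:fix}
 a_{i+1}=a_{i-1},\qquad
 P_i(a_it+b_i)=a_{i+1}P_i(t)+b_{i+1}-\delta_ib_{i-1},\qquad
 a_{i+1}=a_i^{d_i}.
\end{equation}

Now let $f$ be a CR element, with axis $X$ numbered so that
$\sigma_f(i)=i+k$ with $k>0$. Its \emph{dynamical degree} is
$d=d(f)=d_1\cdots d_k$. This is the degree of any cyclically reduced
conjugate of $f$, compare \cite{FM}. Since $f$ and $f^{-1}$ have the same
axis, we have
\begin{equation}\label{eq:incl}
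 \cR(f)\subseteq\cG_X .
\end{equation}
Moreover, $\sigma_g$ is a translation if $g$ is a symmetry, and a
reflection if $g$ is a reversor.

\medskip
\noindent{\sc Remark}: If $g$ has infinite order and is not a CR element,
then $\cR(g)$ is conjugate to a subgroup of $\cA$ or $\cE$. To see this,
suppose that $g$ fixes four consecutive vertices $[x_0],\dots,[x_3]$ of a
chain. By \eqref{eq:fix}, some power of $g$ is a translation in the chart
$z_1$, and this translation is trivial if $p=0$. So $g$ would have finite
order. The fixed tree of $g$ is therefore bounded, and $\cR(g)$ fixes its
centre. We do not consider such elements further.

\section{Cores and links in $\cG$}\label{sec:cores}

A \emph{core} is a subgroup $\cF=V\rtimes\langle s\rangle$ of $\cA$, where
\[
 s=\diag(\alpha,\beta),\qquad
 \alpha,\beta\in K \text{ primitive $n$-th roots of unity},\quad n\ge1,
\]
and $V$ is a finite $s$-invariant subgroup of $K^2$. Note that $p\nmid n$,
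and that $V=0$ if $p=0$. We write $V_x,V_y\subseteq K$ for the two
projections of $V$, and $\bar s=\tau s\tau=\diag(\beta,\alpha)$.

If $s^j\ne1$, then $1-s^j$ is bijective on $V$. Hence $n$ divides $|V|-1$,
and every element of $\cF\setminus V$ is conjugate under $V$ to a power of
$s$.

We call $\cF$ \emph{resonant} if $p>0$ and $\alpha,\beta$ have the same
minimal polynomial over $\FF_p$. An isomorphism $\theta\colon\cF\to\cF'$
between two cores is a \emph{link} if
\begin{itemize}
\item[(L1)] $\theta$ is conjugation by a monomial matrix, or
\item[(L2)] $\cF$ is resonant and $\theta(s)\in\{s,\bar s\}$.
\end{itemize}
These notions do not depend on the choice of the generator $s$. A link maps
$V$ onto the translation subgroup $V'$ of $\cF'$, because these are the
Sylow $p$-subgroups when $p>0$. Compositions and inverses of links are
links.

\begin{lemma}\label{lem:step}
Let $\cF=V\rtimes\langle s\rangle$ be a core.
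\begin{enumerate}
\item If $\cF$ is not resonant, then $V=V_x\times V_y$.
\item Let $h=(y,\delta x+P(y))\in\cG$, where $P(\beta y)=\alpha P(y)$ and
$P(y+v)-P(y)$ is constant for each $v\in V_y$. Then $h\cF h^{-1}$ is a
core, and conjugation by $h$ is a link. It is given by
\begin{equation}\label{eq:step}
 s\mapsto\bar s,\qquad V\ni(u,v)\mapsto\bigl(v,\delta u+P(v)-P(0)\bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Formula \eqref{eq:step} is a direct calculation, and it shows that
$h\cF h^{-1}$ is a core. This settles the resonant case. If $p=0$, then
$V=0$ and both claims are clear.

In the remaining case, let $\mu\in\FF_p[t]$ be the minimal polynomial of
$\beta$, so that $\mu(\alpha)\neq0$. Then $V$ contains
$\mu(s)V=\mu(\alpha)V_x\times\{0\}$. As $V_x$ is finite, this equals
$V_x\times\{0\}$, and (1) follows. The map $L(v)=P(v)-P(0)$ is additive on
$V_y$ and satisfies $L(\beta v)=\alpha L(v)$. Hence
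$\mu(\alpha)L(v)=L(\mu(\beta)v)=0$. So $L$ vanishes on $V_y$, and
\eqref{eq:step} is conjugation by the monomial matrix $(y,\delta x)$.
\end{proof}

\begin{prop}\label{prop:core}
Let $f$ be a CR element with axis $X$, and let $\cF$ be the kernel of
$\sigma$ on $\cR(f)$. Then $\cF$ is the set of symmetries of $f$ of finite
order. After adding suitable constants to the $x_i$, the following hold.
\begin{enumerate}
\item Each $\cF^{(i)}=z_i\cF z_i^{-1}$ is a core $V\rtimes C_n$, where
$|V|$ divides $d$ and $n$ divides $d-1$.
\item Conjugation by $z_jz_i^{-1}$ is a link $\cF^{(i)}\to\cF^{(j)}$, for
all $i,j\in\ZZ$.
\item If $n>1$, the charts $z_i$ have a common origin $o$, and each coset
of $\cF$ in $\cR(f)$ contains an element that fixes $o$.
\end{enumerate}
\end{prop}

\begin{proof}
Reversors act as reflections, so $\cF\subseteq\cS(f)$. We first normalise
$X$ so that $x_{i+k}\circ f=x_i$ for all $i$. Then $\delta_i$ and $P_i$
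have period $k$.

For $g\in\cF$, write $x_i\circ g=a_ix_i+b_i$. Since $g$ commutes with $f$,
we have $a_k=a_0$, while \eqref{eq:fix} gives $a_k=a_0^d$. So the
homomorphism $g\mapsto a_0$ maps $\cF$ onto a cyclic group of order
$n\mid d-1$. By \eqref{eq:fix}, the elements of its kernel $V$ have $a_i=1$
for all $i$. They are thus translations in every chart.

Next, we count fixed points, following \cite{FM}. The fixed point scheme
of $f$ is defined by $x_k=x_0$ and $x_{k+1}=x_1$. Its coordinate ring is
\[
 K[t_i : i\in\ZZ/k\ZZ]\,\big/\,
 \bigl(P_i(t_i)+\delta_it_{i-1}-t_{i+1} : i\in\ZZ/k\ZZ\bigr).
\]
In any graded monomial order, the relations have the pairwise coprime
leading monomials $t_i^{d_i}$. So they form a Gr\"obner basis, and the ring
has dimension $d$. Thus $f$ has $d$ fixed points over the algebraic closure
of $K$, counted with multiplicity. The group $V$ permutes them freely and
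preserves multiplicities. Hence $V$ is finite and $|V|$ divides $d$. As
$\cS(f)/\cF\simeq C_\infty$, the first claim follows.

If $n=1$, put $s=1$. Otherwise, choose $s\in\cF$ such that $a_0$ has order
$n$. By \eqref{eq:fix}, $a_0$ and $a_1$ are powers of each other, so $a_1$
has order $n$ too. Therefore $s$ has a unique fixed point $o\in K^2$, and
the translation $s^n$ is trivial. Replace $x_i$ by $x_i-x_i(o)$. Then $s$
is diagonal in every chart, which proves (1). By \eqref{eq:fix}, each $h_i$
satisfies the hypothesis of Lemma~\ref{lem:step}(2) for $\cF^{(i-1)}$, and
this gives (2).

Finally, let $n>1$ and $g\in\cR(f)$. Then $g(o)$ is the fixed point of
$gsg^{-1}\in\cF\setminus V$, which is conjugate under $V$ to a non-trivial
power of $s$. So $g(o)$ lies in the $V$-orbit of $o$, and (3) follows.
\end{proof}

We now prove a converse to part (2). Every link is induced by a path in
$\cT$, and this path can be chosen so that its stabiliser is exactly the
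given core.

\begin{prop}\label{prop:path}
Let $\theta\colon\cF\to\cF'$ be a link and let $M\ge1$. Then there are a
diagonal matrix $D$ and H\'enon maps $h_i=(y,x+P_i(y))$ of degrees $d_i$,
for $1\le i\le k$ with $k\ge3$, that have the following properties. Here,
$z_i=h_i\cdots h_1=(x_i,x_{i+1})$ for $0\le i\le k$.
\begin{enumerate}
\item The link $\theta$ is conjugation by $Dz_k$.
\item One has $M<d_1<\dots<d_k$.
\item The group of all $g\in\cG$ that fix each of $[x_0],\dots,[x_{k+1}]$
is $\cF$.
\end{enumerate}
\end{prop}

\begin{proof}
By a \emph{step} for a core, we mean a map $(y,x+P(y))$ where $P$ is an
additive polynomial with $P(\beta y)=\alpha P(y)$. We allow $P$ to be
linear or zero, so $\tau$ is a step. By Lemma~\ref{lem:step}, a step
conjugates the core to another core.

We first write $\theta$ as conjugation by a sequence of steps, followed by
a diagonal matrix $D$. We require that the sequence contains four
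consecutive steps $\tau$, applied to a core with $V=V_x\times V_y$.
Starting with an extra step $\tau$ if necessary, we may assume that
$\theta$ is conjugation by a diagonal matrix in the non-resonant case, and
that $\theta(s)=s$ in the resonant case. In the non-resonant case, the four
steps $\tau$ suffice, by Lemma~\ref{lem:step}(1).

In the resonant case, the ring $\FF=\FF_p[s]$ is a finite field. The plane
$K^2$ is a vector space over $\FF$, both coordinate axes are subspaces, and
$\theta\colon V\to V'$ is $\FF$-linear. Choose non-zero finite subspaces
$W_1,W_2$ of the two axes such that $W=W_1\times W_2$ contains $V$ and
$V'$, and such that $W\neq V$ unless $V=K^2$.

If $W\neq V$, then $\theta|_V$ extends to some
$\varphi\in{\rm SL}_{\FF}(W)$, and we put $D=1$. If $V=K^2$, then $K$ is
finite. The $\FF$-determinant of $D=\diag(\lambda,1)$ is the norm of
$\lambda$, which takes every value in $\FF^*$. So we can write
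$\theta|_V=D\varphi$ with $\varphi\in{\rm SL}_{\FF}(W)$.

Since ${\rm SL}_{\FF}(W)$ is transitive on subspaces of a given dimension,
we can factorise $\varphi=\varphi_2\varphi_1$ in this group so that
$\varphi_1(V)$ is the product of a subspace of $W_1$ and a subspace of
$W_2$. The group ${\rm SL}_{\FF}(W)$ is generated by the shears
\[
 (u,v)\mapsto(u+L(v),v)\quad\text{and}\quad(u,v)\mapsto(u,v+L(u)),
\]
with $L$ linear over $\FF$. Indeed, in a basis adapted to $W_1\times W_2$,
each elementary matrix is a shear or a commutator of two shears. By
Lemma~\ref{lem:interp} of the Appendix, each shear is induced by a map
$(x+P(y),y)$ or $(x,y+P(x))$ that commutes with $s$ and has $P$ additive.
These maps are the two products of $\tau$ with $(y,x+P(y))$, so each
consists of two steps. The steps for $\varphi_1$, then four steps $\tau$,
then the steps for $\varphi_2$ give the required sequence.

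We now modify every step. Suppose it is applied to the core
$V\rtimes\langle\diag(\alpha,\beta)\rangle$, and put
$\ell(t)=\prod_{v\in V_y}(t-v)$. We add to $P$ the polynomial
\begin{equation}\label{eq:Q}
 Q=\ell^N(\ell^n-1),\qquad\text{where } N\ge3 \text{ and }
 \beta^N=\alpha .
\end{equation}
By Lemma~\ref{lem:rigid}(1), $Q$ is invariant under translation by $V_y$
and satisfies $Q(\beta t)=\alpha Q(t)$. By \eqref{eq:step}, the induced
link is therefore unchanged. This gives (1), and (2) holds if the exponents
$N$ increase quickly enough.

Since $\cF$ is a core in every chart $z_i$, it fixes all the $[x_i]$.
Conversely, let $g$ fix all of them, with $x_i\circ g=a_ix_i+b_i$. Choose
$i$ such that $h_i$ and $h_{i+1}$ come from two of the four special steps.
In the chart $z_i$, the translation subgroup of the core is then
$V_x\times V_y$, while $P_i$ and $P_{i+1}$ are the polynomials \eqref{eq:Q}
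for $V_x$ and $V_y$, respectively. By \eqref{eq:fix} and
Lemma~\ref{lem:rigid}(2), we get $a_i^n=1$, $b_i\in V_x$ and
$b_{i+1}\in V_y$. The linear part of $g$ is $\diag(a_i,a_i^{d_i})$. The
generator $s$ has the same form, with a primitive $n$-th root of unity as
its first entry. Hence $g\in\cF$.
\end{proof}

\section{Symmetries}\label{sec:sym}

For an automorphism $\theta$ of $\cF$, let $\cF\rtimes_\theta C_\infty$ be
the semi-direct product in which a generator of $C_\infty$ acts by
$\theta$.

\begin{theorem}\label{thm:sym}
Let $K$ be any field. A group is isomorphic with $\cS(f)$ for some CR
element $f\in\cG$ if and only if it is isomorphic with
$\cF\rtimes_\theta C_\infty$ for some core $\cF$ and some link
$\theta\colon\cF\to\cF$. Each of these groups occurs for an irreversible
$f$. In particular, they are also the groups $\cR(f)$ of the irreversible
CR elements.
\end{theorem}

\begin{proof}
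Let $f$ be a CR element, and use the notation of
Proposition~\ref{prop:core}. Choose $g\in\cS(f)$ such that
$\sigma_g\colon i\mapsto i+j$ generates $\sigma(\cS(f))$. If $n>1$, choose
it so that it fixes $o$. Then $\cS(f)=\cF\rtimes\langle g\rangle$. The map
$z_jgz_0^{-1}$ is affine with diagonal linear part, and it is linear if
$n>1$. If $n=1$, its translation part acts trivially on $\cF^{(j)}$. In
both cases, it induces a link $\cF^{(0)}\to\cF^{(j)}$ of type (L1). By
Proposition~\ref{prop:core}(2), the map
$z_0gz_0^{-1}=(z_0z_j^{-1})(z_jgz_0^{-1})$ then induces a link from
$\cF^{(0)}$ to itself.

Conversely, apply Proposition~\ref{prop:path} to $\theta$ and put $h=Dz_k$.
Then $x_0\circ h$ and $x_1\circ h$ are scalar multiples of $x_k$ and
$x_{k+1}$. So the polynomials $x_i\circ h^\nu$, numbered by $i+\nu k$ for
$0\le i<k$ and $\nu\in\ZZ$, form a chain $X$. It extends
$x_0,\dots,x_{k+1}$ up to scalars, and $h$ shifts it by $k$ places. Since
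$h$ normalises $\cF$, the group $\cF$ fixes every vertex of $X$. By
Proposition~\ref{prop:path}(3), it is the whole kernel of $\sigma$ on
$\cG_X$.

The degrees $d_1,\dots,d_k$ are distinct, so each element of
$\sigma(\cG_X)$ preserves all residue classes modulo $k$. As $k\ge3$, it is
a translation by a multiple of $k$. Thus
$\cG_X=\cF\rtimes\langle h\rangle\simeq\cF\rtimes_\theta C_\infty$. If
$\nu$ is the order of $\theta$, the CR element $f=h^\nu$ is central in
$\cG_X$. By \eqref{eq:incl}, $\cR(f)=\cS(f)=\cG_X$.
\end{proof}

\begin{coro}\label{cor:sym}
If $p=0$, the symmetry groups of CR elements are precisely the groups
\[
 \langle s,g\mid s^n=1,\ gsg^{-1}=s^m\rangle,\qquad m^2\equiv1\pmod n,
\]
where $n$ is the order of a root of unity in $K$. For a general field $K$,
all CR elements have an Abelian symmetry group if and only if $p=0$ and
$\pm1$ are the only roots of unity in $K$.
\end{coro}

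\begin{proof}
For $p=0$, a core is generated by $s=\diag(\zeta,\zeta^m)$, where $\zeta$
has order $n$ and $m$ is coprime to $n$. A link sends $s$ to $s$ or
$\bar s$. One has $\bar s\in\langle s\rangle$ if and only if
$m^2\equiv1\pmod n$, and then $\bar s=s^m$. This gives the list. Its
members are all Abelian precisely when $n>2$ is impossible, as one sees by
taking $m=-1$. If $p>0$, the core $\FF_p^2$ and conjugation by $\tau$ give
a non-Abelian group.
\end{proof}

So the hypothesis on $K$ in \cite[Cor.~1]{BR} is also necessary for
commutativity. We turn to the size of $\cS(f)$.

\begin{theorem}\label{thm:bounds}
Let $f$ be a CR element of dynamical degree $d$. Let $V\rtimes C_n$ be its
group of symmetries of finite order, and $q=|V|$. Put $\varepsilon=2$ if
$d$ is a square, and $\varepsilon=1$ otherwise. Then
\begin{equation}\label{eq:bounds}
 q\mid d,\qquad n\mid\gcd(d-1,q-1),\qquad
 [\cS(f):\langle f\rangle]\le\varepsilon\,q\,(d-1).
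\end{equation}
In particular, the index is at most $\varepsilon(d-1)$ if $p=0$, and at
most $\varepsilon d(d-1)$ if $p>0$.

Let $K$ be algebraically closed. Suppose that $d\ge2$, $q$ and $n$ satisfy
the two divisibility conditions, where $p\nmid n$ and $q$ is $1$ or a power
of $p>0$. Then some CR element of dynamical degree $d$ has a group of $qn$
symmetries. The index $\varepsilon(d-1)$ is attained for every $d\ge2$ if
$p=0$, and the index $\varepsilon d(d-1)$ is attained for every power
$d>1$ of $p$ if $p>0$.
\end{theorem}

\begin{proof}
The divisibility conditions were shown in Section~\ref{sec:cores}. Take $g$
and $j>0$ as in the proof of Theorem~\ref{thm:sym}, and put $\nu=k/j$ and
$c=d(g)$. Then $d=c^\nu$, and the index equals $\nu qn$. Applied to $s$,
\eqref{eq:fix} gives $a_0=a_{2j}=a_0^{c^2}$. So $n$ divides both $c^2-1$
and $c^\nu-1$. If $\nu$ is odd, then $n\mid c-1$ and
$\nu n\le\nu(c-1)\le d-1$. If $\nu$ is even, then $d$ is a square and
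\[
 \nu n\le2\cdot\tfrac{\nu}{2}\,(c^2-1)\le2(d-1).
\]
This proves \eqref{eq:bounds}.

For the examples, let $\ell(y)=y^q-y$ if $q>1$, and $\ell(y)=y$ if $q=1$.
Since $d/q\equiv1\pmod n$, the map
\[
 f=\bigl(y,\;2y-x+\ell(y)^{d/q}\bigr)
\]
commutes with the scalar matrices of order dividing $n$. It also commutes
with the $q$ translations $(u,u)$ with $\ell(u)=0$. The choices
$(q,n)=(1,d-1)$ and $(q,n)=(d,d-1)$ attain the index bounds when $d$ is not
a square.

If $d=c^2$, take $f=h^2$ with $h=(y,\delta x+y^c)$, where $\delta=-1$ for
$p\ne2$ and $\delta\notin\{0,1\}$ for $p=2$. Then $f$ commutes with $h$ and
with all $\diag(\zeta,\zeta^c)$ such that $\zeta^{d-1}=1$. For $p=0$, this
gives the index $2(d-1)$. If $c$ is a power of $p$, then $f$ is additive,
so it also commutes with the translation by any of its fixed points. These
are the $d$ distinct solutions of $x^c=(1-\delta)y$ and $y^c=(1-\delta)x$.
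This gives the index $2d(d-1)$.
\end{proof}

\noindent{\sc Remark}: For $p\neq2$, all these examples are reversed by
$\tau$. Doubling the index bounds therefore gives optimal bounds for
$[\cR(f):\langle f\rangle]$ in this case. Over $\CC$, the condition
$n\mid d-1$ is implicit in the normal forms of \cite{FM,GM}.

\medskip
\noindent{\sc Remark}: Consider an Abelian subgroup
$\mathcal{H}\times\langle f\rangle$ of $\cG$, where $f$ is a CR element and
$\mathcal{H}$ is conjugate to a subgroup of $\cB$. Wright's question
whether $\mathcal{H}$ must be finite is recorded in \cite{BR}, and it is
answered by the theorem of Blanc and Cantat quoted above. Our results give
the optimal bound $|\mathcal{H}|\le d(f)$. Indeed, $\mathcal{H}$ lies in
$V\rtimes C_n$, and an Abelian subgroup of a core either lies in $V$ or has
order dividing $n$.

\section{Reversing symmetries}\label{sec:rev}

A \emph{mirror} of a core $\cF$ is an element $r\in\cG\setminus\cF$ that
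normalises $\cF$, satisfies $r^2\in\cF$ and has one of the following forms:
\begin{itemize}
\item[(M1)] $r=(ay+u,\,bx+v)$;
\item[(M2)] $r=\diag(a,b)$, where $p\ne2$;
\item[(M3)] $r=(x+u,\,y+P(x))$ with $\deg P\ge2$, where $p=2$.
\end{itemize}
The finite group $\langle\cF,r\rangle$ then contains $\cF$ with index $2$.

\begin{lemma}\label{lem:mirror}
Let $f$ and $\cF$ be as in Proposition~$\ref{prop:core}$, and let $r$ be a
reversor of $f$. Then there is some $w\in\cG$ such that $w\cF w^{-1}$ is a
core, $wz_0^{-1}$ induces a link $\cF^{(0)}\to w\cF w^{-1}$, and the coset
$w(r\cF)w^{-1}$ contains a mirror of this core.
\end{lemma}

\begin{proof}
Since $\sigma_r$ is a reflection, we have $r\notin\cF$ and $r^2\in\cF$. If
$\sigma_r$ exchanges $i$ and $i+1$, then $r$ has the form (M1) in the chart
$z_i$, and we take $w=z_i$.

Otherwise, $\sigma_r$ fixes some $i$, and we work in the chart $z_i$. As
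$r$ fixes $[x_i]$ and exchanges $[x_{i-1}]$ with $[x_{i+1}]$,
\eqref{eq:chain} gives
\[
 r=(ax+u,\,by+P(x)),\qquad\deg P=d_i .
\]
Put $\Delta=\diag(a,b)$. The linear part of $r^2\in\cF$ is $\Delta^2$, so
$\Delta^2\in\langle s\rangle$. If $p=2$, then $n$ is odd and square roots
in $K$ are unique, whence $\Delta\in\langle s\rangle$. In this case,
$r\Delta^{-1}$ has the form (M3), and again $w=z_i$ works.

Let $p\ne2$. If $n>1$, we may assume that $r$ fixes the origin, by
Proposition~\ref{prop:core}(3). Then $u=0$, and both $r^2$ and $rsr^{-1}$
lie in $\langle s\rangle$. Comparing first components shows that
$rsr^{-1}=s$. If $n=1$, we replace $r$ by the involution $r^{|V|}$, which
lies in $r\cF$ because $|V|$ is odd. In both cases, $r^2=\Delta^2$ and $r$
commutes with $s$. We now linearise $r$ by the usual averaging. The map
\[
 e=\tfrac12\,({\rm id}+\Delta^{-1}r)
  =\Bigl(x+\frac{u}{2a},\;y+\frac{P(x)}{2b}\Bigr)
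\]
lies in $\cG$ and satisfies $er=\frac12(r+\Delta)=\Delta e$. Since $r$
commutes with $s$, we have $P(\alpha x)=\beta P(x)$. Since $r$ normalises
$V$, the difference $P(x+v)-P(x)$ is constant for $v\in V_x$. Apart from a
translation, which is trivial if $n>1$, the map $e$ is the product
$(y,x+P(y)/2b)\circ\tau$. So it induces a link, by Lemma~\ref{lem:step}. We
take $w=ez_i$, and $\Delta$ is a mirror of type (M2).
\end{proof}

A diagonal matrix cannot act as a reflection on the axes constructed from
Proposition~\ref{prop:path}. For the converse, we therefore need a
non-linear substitute for (M2).

\begin{lemma}\label{lem:nonlinear}
Let $r=\diag(a,b)$ be a mirror of $\cF$ of type {\rm(M2)}. Then there is an
element $\tilde r=(ax,by+P(x))$ with $\deg P\ge2$ that acts on $\cF$ by
conjugation as $r$ does, and that satisfies $\tilde r^2=r^2$.
\end{lemma}

\begin{proof}
Write $\beta=\alpha^m$. From $r^2\in\langle s\rangle$, we get $a^{2n}=1$
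and $b=\pm a^m$. If $b=a^m$, then $a^n=-1$, since otherwise
$r\in\langle s\rangle$. In either case, there is an integer $N\ge2$ with
$N\equiv m\pmod n$ and $a^N=-b$.

Let $\ell(t)=\prod_{v\in V_x}(t-v)$ and $e=(x,y+\ell(x)^N)$. Both $a$ and
$\alpha$ preserve $V_x$. By Lemma~\ref{lem:rigid}(1), $e$ commutes with all
elements of $\cF$, and $rer^{-1}=e^{-1}$. So $\tilde r=re$ has the required
properties.
\end{proof}

\begin{theorem}\label{thm:rev}
Let $K$ be any field. A group is isomorphic with $\cR(f)$ for some
reversible CR element $f\in\cG$ if and only if it is isomorphic with an
amalgamated free product
\begin{equation}\label{eq:amalgam}
 \langle\cF_1,r_1\rangle\ast_\theta\langle\cF_2,r_2\rangle ,
\end{equation}
where $r_1$ and $r_2$ are mirrors of cores $\cF_1$ and $\cF_2$, and these
cores are identified by a link $\theta\colon\cF_1\to\cF_2$. The subgroup
that corresponds to $\cS(f)$ is $\cF_1\rtimes\langle r_1r_2\rangle$.
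\end{theorem}

\begin{proof}
If $f$ is reversible, $\cR(f)/\cF\simeq\sigma(\cR(f))$ is an infinite
dihedral group. It is the free product of two groups of order $2$,
generated by the images of two reversors $r_1$ and $r_2$. Hence
$\cR(f)=\langle\cF,r_1\rangle\ast_{\cF}\langle\cF,r_2\rangle$. Let $w_1$
and $w_2$ be the maps that Lemma~\ref{lem:mirror} provides for $r_1$ and
$r_2$. Conjugating the two factors by them gives \eqref{eq:amalgam}, where
the link $\theta$ is induced by $w_2w_1^{-1}$.

Conversely, let $\Gamma$ be the group \eqref{eq:amalgam}. By
Lemma~\ref{lem:nonlinear}, we may assume without changing $\Gamma$ that
each $r_j$ either has the form (M1) or is \emph{triangular}, by which we
mean of the form $(ax+u,by+P(x))$ with $\deg P\ge2$.

Apply Proposition~\ref{prop:path} to the link
$g\mapsto\tau\theta(g)\tau$, with $M=\max(\deg r_1,\deg r_2)$. Then
$w=\tau Dz_k$ induces $\theta$, and its components are scalar multiples of
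$x_{k+1}$ and $x_k$, in this order. We obtain a homomorphism
$\Gamma\to\cG$ that is the inclusion on the first factor and
$g\mapsto w^{-1}gw$ on the second. Write $r_2'=w^{-1}r_2w$.

Consider the path in $\cT$ from $[x_0]$ to $[x_{k+1}]$. Remove its first
edge if $r_1$ has the form (M1), remove its last edge if $r_2$ has this
form, and call the remaining path $J$. It is fixed pointwise by $\cF_1$.

The element $r_1$ fixes the initial vertex of $J$ and moves the first edge.
Indeed, in case (M1), it fixes $[x_0]+[x_1]$ and exchanges $[x_0]$ with
$[x_1]$. In the triangular case, it fixes $[x_0]$ and moves $[x_0]+[x_1]$.
In the same way, $r_2'$ fixes the final vertex of $J$ and moves the last
edge.

The group $\Gamma/\cF_1\simeq D_\infty$ acts faithfully on an abstract line
with fundamental domain $J$. By the previous paragraph, the resulting
equivariant map from this line to $\cT$ is locally injective. As $\cT$ is a
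tree, it is injective. So the kernel of $\Gamma\to\cG$ lies in $\cF_1$, and
is therefore trivial. We may thus regard $\Gamma$ as a subgroup of $\cG_X$,
where $X$ is a chain that extends $x_0,\dots,x_{k+1}$.

We claim that $\Gamma=\cG_X$. Each $\sigma(\Gamma)$-orbit in $\ZZ$ contains
an index $i$ with $[x_i]\in J$. For such an index, $d_i$ is one of
$d_1<\dots<d_k$, or it is the degree of a triangular $r_j$, which is less
than $d_1$. So the value $d_2$ occurs only on the orbit of $2$. Given
$g\in\cG_X$, we can therefore multiply it by an element of $\Gamma$ so that
$\sigma_g(2)=2$. Since $d_1\neq d_3$, the isometry $\sigma_g$ is then the
identity, and $g\in\cF_1$ by Proposition~\ref{prop:path}(3). This proves
the claim.

It remains to choose $f$. The element $h=r_1r_2'$ translates $X$, and
$\Gamma^+=\cF_1\rtimes\langle h\rangle$ has index $2$ in $\Gamma$. Some
power $h^\nu$ with $\nu\ge1$ is central in $\Gamma^+$. We have
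$r_1h^\nu r_1^{-1}=gh^{-\nu}$ for some $g\in\cF_1$. Hence
$f=h^{\nu|\cF_1|}$ is a CR element that is central in $\Gamma^+$ and is
reversed by $r_1$. By \eqref{eq:incl}, $\cR(f)=\Gamma$ and
$\cS(f)=\Gamma^+$.
\end{proof}

In characteristic $0$, the answer depends only on the roots of unity in
$K$.

\begin{coro}\label{cor:zero}
Let $p=0$. The groups $\cR(f)$ of reversible CR elements are precisely
\[
 \bigl\langle s,r_1,r_2 \bigm| s^n=1,\ \ r_isr_i^{-1}=s^{m_i},\ \
 r_i^2=s^{j_i}\ \ (i=1,2)\bigr\rangle ,
\]
where $K$ contains a primitive $n$-th root of unity $\zeta$, the
congruences $m_i^2\equiv1$ and $(m_i-1)j_i\equiv0$ hold modulo $n$, and
\begin{enumerate}
\item $m_1\equiv m_2\pmod n$, or
\item $m_2\equiv1\pmod n$ and $\zeta^{j_2}$ is a square in $K$.
\end{enumerate}
\end{coro}

\begin{proof}
All links are of type (L1). After conjugation by a monomial matrix, we may
therefore assume that $\theta$ is the identity and that both cores are
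generated by $s=\diag(\zeta,\zeta^m)$.

A mirror of type (M1) conjugates $s$ to $\bar s$, so $m^2\equiv1$ and
$\bar s=s^m$. Its square $s^j$ commutes with it, so $(m-1)j\equiv0$. Every
such pair $(m,j)$ is realised by the mirror $(y,\zeta^jx)$. A mirror
$\diag(a,b)$ of type (M2) commutes with $s$, and its square $s^j$ has
$\zeta^j=a^2$. Conversely, if $\zeta^j=a^2$, then $\diag(a,-a^m)$ is a
mirror with square $s^j$. Two mirrors of the same type lead to (1), and two
of different types lead to (2).
\end{proof}

\noindent{\sc Example}: For $K=\RR$, one has $n\le2$, and the list consists
of $D_\infty$ and the three amalgams $A_1\ast_{C_2}A_2$ with
$A_i\in\{C_2\times C_2,\,C_4\}$. These are the four groups of
\cite[Cor.~3]{BR}. For $K=\CC$, it consists of all amalgams
$A_1\ast_{C_n}A_2$ with $[A_i:C_n]=2$ in which $A_1$ and $A_2$ induce the
same automorphisms of $C_n$, or one of them is Abelian. So the amalgam of
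the dihedral and the semi-dihedral group of order $16$ along $C_8$ does not
occur. The group $D_4\ast_{C_4}C_8$ occurs over $\CC$, but not over
$\QQ(\sqrt{-1})$.

\medskip
For $p>0$, the new phenomenon comes from the resonant cores with $V\neq0$.
Over an algebraically closed field, the groups built from them have a
purely group theoretic description.

\begin{coro}\label{cor:closed}
Let $K$ be algebraically closed with $p>0$, let $\zeta\in K$ have order
$n$, and let $V\ne0$ be a finite vector space over $\FF=\FF_p(\zeta)$. Put
$\cF=V\rtimes\langle s\rangle$, where $s$ has order $n$ and acts as
multiplication by $\zeta$. Let $\Gamma$ be an infinite virtually cyclic
group with largest finite normal subgroup $\cF$. Then $\Gamma\simeq\cR(f)$
for some CR element $f$ if and only if $\Gamma$ acts on $\cF/V$ through a
group of order at most $2$.
\end{coro}

\begin{proof}
The largest finite normal subgroup of $\cR(f)$ is the kernel of $\sigma$.
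As $a_{i+1}=a_{i-1}$ in \eqref{eq:fix}, the action of $g\in\cR(f)$ on
$\cF/V$ depends only on the parity of $\sigma_g(0)$. So the condition is
necessary.

Conversely, let $\Gamma$ act on $\cF/V$ by the exponents $1$ and $m$, where
$m^2\equiv1\pmod n$. Multiplications by $\zeta$ and by $\zeta^m$ are then
conjugate $\FF_p$-linear maps of $V$, so we can take $m$ to be a power of
$p$. We shall embed $\cF$ as a resonant core by sending $s$ to
$\diag(\zeta,\zeta^m)$ and $V$ to a subgroup of $K^2$. Any two such
embeddings differ by a link.

The group $\Gamma/\cF$ is $C_\infty$ or $D_\infty$, see \cite{SW}. Each
coset of $\cF$ contains an element that conjugates $s$ to $s$ or to $s^m$,
and the image of $s^m$ is $\bar s$. In the cyclic case,
Theorem~\ref{thm:sym} therefore applies to any such embedding.

In the dihedral case, $\Gamma$ is an amalgam of two groups
$\langle\cF,r\rangle$, and it suffices to embed each of them so that $r$
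becomes a mirror. We may assume that $r$ normalises $\langle s\rangle$. If
$n>1$, this gives $r^2=s^j$ for some $j$. If $n=1$, we have $r^2=v_0\in V$.
Let $\rho$ be the automorphism of $V$ induced by $r$, and choose an
injective $\FF$-linear map $\iota\colon V\to K$.

If $rsr^{-1}=s^m$, embed $V$ by $v\mapsto(\iota(v),\iota(\rho v))$. Send
$r$ to $(y,\zeta^jx)$ if $n>1$, and to $(y,x+\iota(v_0))$ if $n=1$. This is
a mirror of type (M1) with the correct action and the correct square.

Otherwise, $n>1$ and $r$ commutes with $s$, so $\rho$ is $\FF$-linear with
$\rho^2=\zeta^j$. We use a decomposition $V=V_1\oplus V_2$ over $\FF$ and
the embedding $v_1+v_2\mapsto(\iota(v_1),\iota(v_2)^m)$.

For odd $p$, choose $a\in K$ with $a^2=\zeta^j$. If $a\in\FF$, let $V_1$
and $V_2$ be the eigenspaces of $\rho$ for $a$ and $-a$. If $a\notin\FF$,
then $\rho$ makes $V$ a vector space over $\FF(a)$. In this case, take
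$V_2=0$ and choose $\iota$ linear over $\FF(a)$. In both cases, send $r$ to
$\diag(a,-a^m)$.

For $p=2$, we may assume that $r^2=1$, as $n$ is odd. Let
$V_2=\ker(\rho-1)$, which contains the image of $\rho-1$. Then $\rho$
becomes a shear $(u,v)\mapsto(u,v+L(u))$. By Lemma~\ref{lem:interp}, $L$ is
induced by an additive polynomial $P$ with $P(\zeta t)=\zeta^mP(t)$. Let
$\ell(t)=\prod_{v\in V_1}(t-\iota(v))$, and send $r$ to
$(x,y+P(x)+\ell(x)^N)$, where $N\equiv m\pmod n$ is large. This is a mirror
of type (M3).
\end{proof}

\noindent{\sc Example}: Over a finite field, only finitely many groups
occur. For $K=\FF_2$, the cores are the subgroups $V$ of $\FF_2^2$, and all
isomorphisms between them are links. So there are five symmetry groups:
$C_\infty$, $C_2\times C_\infty$, and $C_2^2\rtimes_\theta C_\infty$ with
$\theta$ of order $1$, $2$ or $3$.

For $|V|=2$, the mirrors $\tau$ and $(y+1,x)$ give the groups $C_2^2$ and
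$C_4$. For $|V|=4$, the coset of a mirror contains an element that fixes
the origin, so the extension splits. The mirrors $(x,y+x^2+x)$ and $\tau$
give $C_2^3$ and $D_4$. Two copies of $D_4$ can be amalgamated along $V$ in
two ways, according to whether their centres coincide. Reversible CR
elements over $\FF_2$ therefore have exactly $1+3+4=8$ different reversing
symmetry groups.

\medskip
Our last result extends \cite[Thm.~4]{BR} to all fields and makes it exact.

\begin{coro}\label{cor:orders}
The orders of the reversors of CR elements of $\cG$ are precisely the
numbers $2n$, where $n$ is the order of a root of unity in $K$, together
with $2p$ if $p>0$. If $f$ has dynamical degree $d$, the order of a
reversor of $f$ divides $2(d-1)$, or it equals $2p$ and $p$ divides $d$.
\end{coro}

\begin{proof}
If $r$ is a reversor, $\sigma_r$ has order $2$. So $r^2\in\cF$, and the
order of $r$ is twice that of $r^2$. A non-trivial element of $V$ has order
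$p$, and all other elements of $\cF$ have order dividing $n$. Now
Proposition~\ref{prop:core}(1) gives the restrictions. For existence, apply
Theorem~\ref{thm:rev} to the mirror $(y,\zeta x)$ of the core
$\langle\diag(\zeta,\zeta)\rangle$, and to the mirror $(y+1,x)$ of the core
$\FF_p\cdot(1,1)$.
\end{proof}

The order $2(d-1)$ does occur in degree $d$. If $\omega\in K$ is a
primitive root of unity of this order, then $(\omega y,\omega x)$ reverses
$(y,x+y^d)$.

\section*{Appendix: Additive polynomials}

Let $W$ be a finite subgroup of the additive group of $K$, and put
$\ell(t)=\prod_{w\in W}(t-w)$. For $p=0$, this means $W=0$ and $\ell(t)=t$.
We use two classical facts \cite[Ch.~1]{Goss}. First, $\ell$ is an additive
polynomial, so its derivative is a constant, which is non-zero because the
roots of $\ell$ are simple. Second, if $p>0$, the Moore matrix
$(w_i^{p^{j-1}})_{i,j}$ of an $\FF_p$-basis $(w_i)$ of $W$ is invertible.
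Hence every additive map $W\to K$ is induced by an additive polynomial.

\begin{lemma}\label{lem:interp}
Let $p>0$, and let $\alpha,\beta\in K$ be primitive $n$-th roots of unity
with $\beta W=W$. Every additive map $L\colon W\to K$ with
$L(\beta w)=\alpha L(w)$ is induced by an additive polynomial $P$ with
$P(\beta t)=\alpha P(t)$.
\end{lemma}

\begin{proof}
Let $P_0$ be an additive polynomial that induces $L$. As $p\nmid n$, we can
take $P(t)=\frac1n\sum_{i=0}^{n-1}\alpha^{-i}P_0(\beta^it)$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $a\in K^*$, $p\nmid n$ and $N\ge3$, and put $Q=\ell^N(\ell^n-1)$.
\begin{enumerate}
\item One has $\ell(t+w)=\ell(t)$ for $w\in W$. If $aW=W$, then
$\ell(at)=a\,\ell(t)$.
\item If $Q(at+b)=a'Q(t)+b'$ for some $a',b,b'\in K$, then $a^n=1$ and
$b\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion of (1) is clear. If $aW=W$, then $\ell(at)$ is a scalar
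multiple of $\ell(t)$, and the coefficient of $t$ shows that the scalar is
$a$.

For (2), we work over the algebraic closure of $K$. We have
\[
 Q'=\ell'\,\ell^{N-1}\bigl((N+n)\,\ell^n-N\bigr).
\]
Since $p\nmid n$ and $\ell'$ is a non-zero constant, the last factor is not
the zero polynomial, and its roots outside $W$ are simple. So $Q-Q(t_0)$
vanishes to order at most $2$ at any point $t_0\notin W$, whereas it
vanishes to order $N\ge3$ at $t_0\in W$. Consequently, $t\mapsto at+b$
permutes $W$. This gives $b\in W$, $aW=W$ and $b'=0$. By (1), the
hypothesis now reads $a^N\ell^N(a^n\ell^n-1)=a'\ell^N(\ell^n-1)$, and hence
$a^n=1$.
\end{proof}

\end{document}
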